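\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Boltzmann pool grand canonical Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rejection-free move for classical and path integral grand
canonical simulations of adsorption that remains efficient at saturation. A
pool of Boltzmann bias candidates is superposed on the fluid, and a new
configuration is selected from the union. For any pore and interaction we
prove that, with a suitable pool, a fraction at least $e^{-s}/(6s+12)$ of the
candidates is inserted. Here $s$ is an entropy deficit per molecule, which
lacks the pressure--volume term that suppresses ordinary insertions.

For hard-core molecules in single-file nanotubes the selection is done exactly
by a transfer recursion, and we prove convergence at the rate $2^{-t}$ in $t$
moves from any initial state. The cost of a move is linear in the number of
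beads, polynomial in the tube length, and grows as $\exp[O((\ln z)^{2/3})]$
with the activity $z$. In the same model the Boltzmann bias method can require
a number of steps proportional to $z$, and every method that inserts one
molecule among molecules at rest can require a positive power of $z$.
\end{abstract}


\maketitle

\section{Introduction}

Adsorption isotherms are usually computed by grand canonical Monte Carlo
(GCMC). For hydrogen at low temperature the method is combined with the path
integral representation, in which a molecule becomes a ring polymer of $P$
beads.\cite{wjb} This has been the main tool for studying isotope separation
by quantum sieving in narrow nanotubes.\cite{challa}

An inserted polymer has to avoid both the pore wall and the other molecules.
Garberoglio removed the first obstacle with the Boltzmann bias method, which
takes its candidates from an ideal gas adsorbed in the same pore.\cite{bb} He
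reported acceptance ratios up to four orders of magnitude above those of free
polymers, and pointed out that the method becomes inefficient near saturation.
This is the second obstacle: at high loading a vacancy is exponentially rare
in the chemical potential.

Cavity, energy and configurational biases\cite{mezei,snurr,cbmc} improve the
search for a vacancy but do not create one. Fractional
molecules\cite{cfc,torres} and nonequilibrium switching\cite{ncmc} let the
neighbors relax, and new Langevin schemes have recently been
proposed.\cite{lll} We know of no convergence rate for any of these at
saturation. The best general guarantees for continuum
fluids\cite{kvz,gobel} concern classical repulsive particles below an activity
threshold, which is finite for hard cores. Classical single-file fluids can be
solved at any pressure by discretizing a transfer operator,\cite{kofke,hu} but
for ring polymers the grid would have $3P-1$ dimensions.

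We propose to offer many Boltzmann bias candidates at once and to choose among
all subsets of the old molecules and the candidates. Room for a new molecule
is then made by replacing its neighbors with slightly displaced candidates. We
call this the Boltzmann pool method. We show that its acceptance ratio is
governed by an entropy instead of the excess chemical potential. In
single-file tubes we also show that it equilibrates at a cost that grows more
slowly than any power of the activity, with a pool whose size does not depend
on $P$.

Several ingredients have antecedents. Resampling from a random pool that
contains the current state is the idea of embedded hidden Markov
models\cite{neal} and of the sampler of Rao and Teh.\cite{rao} Friedrich
{\it et al.}\cite{friedrich} approximated a repulsive classical fluid by a
lattice gas on random points, working at small lattice activity. Our move is
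exact and works at large lattice activity. The entropy argument of
Sec.~\ref{sec:acc} is modeled on proofs of the spread lemma in
combinatorics,\cite{alwz,tao} and the minorization of Sec.~\ref{sec:rate} on
the theory of particle Gibbs samplers.\cite{alv} The use of H\"older's
inequality in imaginary time is familiar from chessboard estimates.\cite{fl}
To our knowledge the grand canonical move, its acceptance bound, the bound on
the correlation functions and the resulting comparison of costs are new.

In the following we derive the move and its acceptance ratio for a general
pore, and then its rate of convergence in nanotubes. All results are
analytical, and no simulations are reported.

\section{Boltzmann pool method}

\subsection{Classical simulations}

Let $\lambda(dX)=e^{-\beta[u_{\rm SF}(x)-\bar\mu]}d^3x$ be the distribution of
one molecule in the solid--fluid potential $u_{\rm SF}$. As in
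Ref.~\onlinecite{bb}, $\bar\mu$ is chosen so that the total mass of $\lambda$
is the volume $V$. A configuration $\omega$ is a set of $N=|\omega|$ molecules,
and $\int d\omega$ stands for $\sum_N\frac1{N!}\int\lambda^{\otimes N}$. The
grand canonical density is
\begin{equation}
\pi(\omega)=\Xi^{-1}z^{N}e^{-\beta U(\omega)},\qquad
z=e^{\beta(\mu-\bar\mu)}/\Lambda^3 ,
\label{eq:pi}
\end{equation}
where $U$ is the fluid--fluid energy and $\Lambda$ the thermal wavelength. We
write $\bar N=\langle N\rangle$ and $\rho=\bar N/V$. The activity $z$ is the
density that an ideal gas would reach in the pore.

The move has one parameter, the pool density $\zeta$, and two steps.
\begin{enumerate}
\item Draw a Poisson configuration $\eta$ of intensity $\zeta\lambda$, that is,
a Poisson number, with mean $\zeta V$, of independent Boltzmann bias
candidates. Set $\Gamma=\omega\cup\eta$.
\item Select $\omega'\subset\Gamma$ with probability $w(\omega')/W(\Gamma)$,
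where
\begin{equation}
w(\omega')=(z/\zeta)^{|\omega'|}e^{-\beta U(\omega')},\qquad
W(\Gamma)=\sum_{\omega'\subset\Gamma}w(\omega').
\label{eq:w}
\end{equation}
\end{enumerate}

Counting the ways of dividing a set in two gives, for any $F\ge0$,
\begin{equation}
\int d\omega\int d\eta\,F(\omega,\eta)=
\int d\Gamma\sum_{\omega\subset\Gamma}F(\omega,\Gamma\setminus\omega).
\label{eq:split}
\end{equation}
The pool has density $Q(\eta)=\zeta^{|\eta|}e^{-\zeta V}$. If $E_\eta$ denotes
the average over it, Eq.~(\ref{eq:split}) implies the Mecke formula
\begin{equation}
E_\eta\sum_{\omega\subset\eta}F(\omega,\eta\setminus\omega)
=\int d\omega\,\zeta^{|\omega|}E_\eta F(\omega,\eta).
\label{eq:mecke}
\end{equation}
Since $\pi(\omega)Q(\eta)=Q(\Gamma)w(\omega)/\Xi$, the equilibrium joint law of
$\Gamma$, $\omega$ and $\omega'$ is
\begin{equation}
Q(\Gamma)\,\frac{w(\omega)\,w(\omega')}{\Xi\,W(\Gamma)} .
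\label{eq:joint}
\end{equation}
This is symmetric in $\omega$ and $\omega'$. Detailed balance therefore holds
exactly for every $\zeta>0$.

\subsection{Path integral simulations}

In the quantum case $X=(x^{(1)},\ldots,x^{(P)})$ is a ring polymer, $U$ is the
fluid--fluid energy averaged over the $P$ time slices, and
\begin{equation}
\lambda(dX)=\Lambda^3e^{\beta\bar\mu}\prod_{p=1}^P\frac{P^{3/2}}{\Lambda^3}
\exp\left[-\frac{\pi P}{\Lambda^2}|x^{(p+1)}-x^{(p)}|^2
-\frac{\beta}{P}u_{\rm SF}(x^{(p)})\right]d^3x^{(p)},
\label{eq:lambda}
\end{equation}
with $x^{(P+1)}=x^{(1)}$. Equations~(\ref{eq:pi})--(\ref{eq:joint}) are
unchanged. For a mixture of isotopes we include the species $\alpha$ in $X$ and
set $z=\sum_\alpha z_\alpha$ and $z\lambda=\sum_\alpha z_\alpha\lambda_\alpha$.

An exact pool can be obtained by generating an ideal gas of free polymers and
keeping each with probability
$\exp[-\beta(\overline{u_{\rm SF}}-\min u_{\rm SF})]$, where the bar is the
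average over beads. For stiff walls it is better to start from polymers in a
harmonic potential lying below $u_{\rm SF}$. The cost per candidate does not
depend on the loading. The survivors form an ideal adsorbed gas at a known
chemical potential $\mu_0$, and $z/\zeta=e^{\beta(\mu-\mu_0)}$. The move can
thus be carried out without calculating $\bar\mu$.

\subsection{Acceptance ratio}
\label{sec:acc}

We first consider the Boltzmann bias method. It deletes a random molecule of
interaction energy $\Delta U$ with probability
$\min[1,Ne^{\beta\Delta U}/zV]$. In equilibrium insertions and deletions have
the same acceptance ratio $A_{\rm BB}$, so that for any energy $E_0$
\begin{equation}
A_{\rm BB}\le e^{\beta E_0}\rho/z+\Pr(\Delta U>E_0).
\label{eq:abb}
\end{equation}
For purely hard-core molecules this gives $A_{\rm BB}\le\rho/z$.

For the pool move, let $J=|\omega'\cap\eta|$ be the number of inserted
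candidates. We write its equilibrium average as $\gamma\bar N$, so that the
fraction of candidates inserted is $A=\gamma\rho/\zeta$. We also introduce the
relative entropy per molecule of the fluid with respect to the ideal adsorbed
gas of the same density,
\begin{equation}
s=\frac1{\bar N}\left\langle\ln\frac{\pi(\omega)}{\rho^Ne^{-\bar N}}\right\rangle
=\ln\frac z\rho-\beta u-Z+1\ \ge0 .
\label{eq:s}
\end{equation}
Here $u=\langle U\rangle/\bar N$, and $Z=\ln\Xi/\bar N$ is the compressibility
factor. We assume only that these quantities are finite.

By Eq.~(\ref{eq:joint}), $\Gamma$ has density $QW/\Xi$. Hence
$\langle\Xi/W\rangle=1$, and Jensen's inequality gives
$\langle\ln(W/\Xi)\rangle\ge0$. The selection probability is
$w(\omega')/W=\Xi\,\pi(\omega')\zeta^{-|\omega'|}/W$, and $\omega'$ is
distributed as $\pi$. The entropy of the selection therefore satisfies
\begin{equation}
H\equiv\left\langle-\ln\frac{w(\omega')}{W}\right\rangle
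\ge\bar N\ln\zeta-\langle\ln\pi\rangle
=\bar N\left[\ln\frac\zeta\rho+1-s\right].
\label{eq:Hlow}
\end{equation}
For given $\omega$ and $\eta$, the expression
$q(\omega')=2^{-|\omega|}(\rho/\zeta)^J(1+\rho/\zeta)^{-|\eta|}$ is another
probability distribution on the subsets of $\Gamma$. The Gibbs inequality gives
\begin{equation}
H\le\langle-\ln q\rangle\le\bar N\left[\ln2+\gamma\ln\frac\zeta\rho+1\right].
\label{eq:Hup}
\end{equation}
Comparing the two bounds we find, for every $\zeta>\rho$,
\begin{equation}
\gamma\ge1-\frac{s+\ln2}{\ln(\zeta/\rho)} .
\end{equation}
The choice $\zeta=2\rho e^{s+1}$ gives $\gamma\ge1/(s+1+\ln2)$. We conclude
that, for any pore, any interaction and any $P$,
\begin{equation}
A\ \ge\ \frac{e^{-s}}{6s+12}\ =\ \frac\rho z\,\frac{e^{\beta u+Z-1}}{6s+12}.
\label{eq:A}
\end{equation}
This applies in particular to the Lennard-Jones model of
Ref.~\onlinecite{bb}. For hard-core molecules the gain over the Boltzmann bias
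method is at least $e^{Z-1}/(6s+12)$, and $Z$ diverges at close packing.

The scale $\rho e^{s}$ of the pool cannot be lowered. By Eq.~(\ref{eq:mecke}),
any rule that selects a subset of $\eta$ produces a density of at most
$\zeta^N$. If this density is to be $\pi$, then
$\langle\ln\pi\rangle\le\bar N\ln\zeta$, or
\begin{equation}
\zeta\ge\rho\,e^{s-1}.
\label{eq:converse}
\end{equation}

Table~\ref{tab:rods} evaluates the bounds for an infinite line of hard rods of
diameter $d$. Classically\cite{tonks} $s=-\ln(1-\rho d)$ and $Z=1/(1-\rho d)$.
Quantum rods ($P\to\infty$) are equivalent to free fermions\cite{girardeau}
with spacing $g=1/\rho-d$. Their ground state energy per particle is $k_BTe_0$,
with $e_0=\pi\Lambda^2/12g^2$. The free energy lies below the ground state
energy, and the pressure above the ground state pressure. Hence
\begin{equation}
s\le e_0+1-\ln(\rho\Lambda),\qquad Z\ge\frac{2e_0}{\rho g},\qquad
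A_{\rm BB}\le e^{1-Z}.
\end{equation}

\begin{table}[h]
\begin{tabular}{l|c|c|c|c|c}
Rods & $\rho d$ & $Z$ & $s$ & $A_{\rm BB}$ at most & $A$ at least\\
\hline
classical & 0.80 & 5 & 1.61 & $3.7\times10^{-3}$ & $9.2\times10^{-3}$\\
classical & 0.90 & 10 & 2.30 & $1.3\times10^{-5}$ & $3.8\times10^{-3}$\\
classical & 0.95 & 20 & 3.00 & $2.9\times10^{-10}$ & $1.6\times10^{-3}$\\
\hline
quantum, $g=1.0$~\AA & 0.75 & $\ge15.6$ & $\le3.35$ & $4.6\times10^{-7}$ &
$1.0\times10^{-3}$\\
quantum, $g=0.8$~\AA & 0.79 & $\ge29.0$ & $\le4.41$ & $7.0\times10^{-13}$ &
$3.1\times10^{-4}$
\end{tabular}
\caption{Bounds on the acceptance ratios for hard rods, from the closed
formulas in the text. The quantum rods have $d=2.96$~\AA\ and
$\Lambda=2.75$~\AA, as appropriate for H$_2$ at 20~K.}
\label{tab:rods}
\end{table}

The ratio $A$ is not by itself a measure of speed. It also counts candidates
that replace a nearby molecule, and it ignores the work needed for the
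selection. The next section takes both points into account.

\section{Adsorption in narrow nanotubes}

\subsection{Selection in a single file}
\label{sec:dp}

We consider a smooth tube with hard ends at the axial positions $0$ and $L$.
The molecular centers move in a disc of diameter $D$, on which $u_{\rm SF}$ is
bounded and independent of the axial coordinate. The pair potential $v(r)$ is
the same for all isotopes. It is infinite for $r<d$, Lipschitz continuous for
$r\ge d$, and zero for $r\ge r_c\ge d$. An example is a truncated and shifted
Lennard-Jones potential with a hard core placed deep in its repulsive wall.

We assume $D<\sqrt3\,d/2$. The axial distance between two molecules is then at
least $b=\sqrt{d^2-D^2}>d/2$, and the tube holds at most
$N_{\max}=\lfloor L/b\rfloor+1$ molecules. They cannot pass each other in
continuous imaginary time, and at finite $P$ we likewise set $U=\infty$ unless
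the order is the same in all slices. We also set $U=\infty$ if a bead lies
outside $[0,L]$. Configurations with $U<\infty$ are called admissible.

Let $k\ge1$ be the smallest integer with $(k+1)b\ge r_c$. Each molecule
interacts with at most $k$ neighbors on either side. We define
\begin{equation}
\varepsilon=\sup_{r'\ge r\ge d}[v(r')-v(r)],\qquad
v_{\max}=\sup_{r\ge d}v(r),
\end{equation}
so that $v\ge-\varepsilon$. For the Lennard-Jones potential $\varepsilon$ is
the well depth.

Densities now refer to unit length, so $V=L$. The measure $\lambda$ is the
product of Lebesgue measure for the axial position of the leftmost bead and a
probability $\nu$ for the rest of $X$, which we call the shape. The symbol
$\Lambda$ refers to the lightest isotope. Constants $C$ and $c$ may depend on
the temperature, the masses, $D$ and the potentials, but not on $z$, $L$, $P$
or the composition.

To perform the selection, sort $\Gamma$ by the position $a_j$ of the leftmost
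bead. In an admissible subset this is the order along the file. Sweep through
the sorted list, keeping as a state those of the last $k$ selected polymers
that extend beyond $a_j-r_c$. No other selected polymer can interact with
polymer $j$ or with a later one.

Polymer $j$ is either skipped, with weight 1, or selected, with weight
$(z/\zeta)e^{-\beta\Delta U}$, where $\Delta U$ is its energy with the polymers
in the state and with the ends. The product of these weights is $w(\omega')$.
Summing them forward, state by state, gives $W(\Gamma)$. One then draws the
final state, and each predecessor in turn, with probability proportional to its
contribution to the sum. The result is an exact sample of $w/W$.

If $m_j$ earlier polymers extend beyond $a_j-r_c$, step $j$ takes
$O[P(m_j+1)+(m_j+1)^k]$ arithmetic operations and evaluations of $v$. The
pool contributes to $m_j$ a Poisson number of mean at most
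$\zeta(r_c+\Lambda/2)$, because $\Lambda/2$ is the mean axial extent of a
Brownian loop. The old molecules contribute at most $N_{\max}$. For
$\zeta b\ge N_{\max}$ the expected cost of a move is therefore at most
\begin{equation}
C\,P\,(L/b)\,(\zeta b)^{k+1}.
\label{eq:cost0}
\end{equation}

\subsection{Rate of equilibration}
\label{sec:rate}

The rate is controlled by the correlation functions
\begin{equation}
G(S)=\Xi^{-1}\int d\omega\,z^{|S|+|\omega|}e^{-\beta U(S\cup\omega)} .
\end{equation}
Suppose that they obey a Ruelle bound,
\begin{equation}
G(S)\le\xi^{|S|}\quad\text{for every finite set $S$ of polymers.}
\label{eq:ruelle}
\end{equation}
For a fixed set $\Gamma_0$, Eq.~(\ref{eq:mecke}) then gives
\begin{equation}
E_\eta W(\Gamma_0\cup\eta)=\Xi\sum_{S\subset\Gamma_0}\zeta^{-|S|}G(S)
\le\Xi\,(1+\xi/\zeta)^{|\Gamma_0|}.
\label{eq:EW}
\end{equation}
Let $K(\omega,d\omega')$ be the transition probability of the move. Keep only
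the outcomes $\omega'\subset\eta$, and apply Eq.~(\ref{eq:mecke}), Jensen's
inequality and Eq.~(\ref{eq:EW}) in turn. For any admissible $\omega$,
\begin{equation}
K(\omega,d\omega')\ge\pi(\omega')\,
E_\eta\left[\frac{\Xi}{W(\omega\cup\omega'\cup\eta)}\right]d\omega'
\ge(1+\xi/\zeta)^{-2N_{\max}}\,\pi(\omega')\,d\omega' .
\end{equation}
Since $e^{2/3}<2$, we obtain
\begin{equation}
K(\omega,d\omega')\ge\tfrac12\,\pi(\omega')\,d\omega'
\qquad\text{whenever }\zeta\ge3N_{\max}\xi .
\label{eq:doeblin}
\end{equation}
Each move thus has probability at least $1/2$ of producing an independent
equilibrium sample. After $t$ moves the total variation distance from $\pi$ is
at most $2^{-t}$.

The standard Ruelle constant is proportional to $z$, which would give no gain.
We now derive a much smaller one in two steps.

{\it Collapsing the polymers.} Let $S$ be an admissible set of $n$ polymers.
Let $S^{(p)}$ be obtained by collapsing each of them onto its own $p$-th bead.
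In $\Xi G(S)$, fix the number of the other molecules, their species, and their
order among themselves and the members of $S$. By Eq.~(\ref{eq:lambda}), the
integral over their beads is a constant times ${\rm Tr}(B_1\cdots B_P)$, where
\begin{equation}
B_p=e^{-\beta\hat T/2P}\,M_p\,e^{-\beta\hat T/2P}.
\end{equation}
Here $\hat T$ is their kinetic energy operator. The operator $M_p$ multiplies
by the Boltzmann factor of slice $p$, including the hard constraints and the
order, and depends on $S$ only through the $p$-th beads. It is nonnegative,
bounded and compactly supported, so $B_p$ is positive and of trace class.

H\"older's inequality for traces\cite{simon} states that
$|{\rm Tr}(B_1\cdots B_P)|\le\prod_p({\rm Tr}B_p^P)^{1/P}$. The trace
${\rm Tr}B_p^P$ is the corresponding term of $\Xi G(S^{(p)})$. Summing over
numbers, species and orders with the ordinary H\"older inequality gives
\begin{equation}
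G(S)\le\prod_{p=1}^PG(S^{(p)})^{1/P}.
\end{equation}
It is thus enough to prove Eq.~(\ref{eq:ruelle}) for collapsed polymers.

{\it Making room.} Let the collapsed polymers have axial positions
$a_1<\dots<a_n$ and transverse positions $y_1,\ldots,y_n$. Every other polymer
lies entirely in one of the $n+1$ intervals that they delimit, numbered from
$0$ to $n$. Fix $\delta>0$, and translate the polymers of interval $j$ by
$4j\delta$ along the axis.

Next, replace collapsed polymer $j$ by an arbitrary member of a set
$\mathcal B_j$. This set consists of the polymers whose beads are all within
$\delta$ of $a_j+(4j-2)\delta$ axially, and within $\delta'=\delta b/D$ of
$y_j$ transversally. The new configuration lies in a tube of length
$L+4n\delta$.

No distance decreases under this map. For a replaced polymer and a translated
one, the axial distance in each slice was at least $b$ and grows by at least
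$\delta$. Its square grows by at least $2b\delta$, while the squared transverse
distance falls by at most $2D\delta'=2b\delta$. For two replaced polymers both
amounts double. For two translated polymers only the axial distance can change,
and it cannot fall.

A pair is affected only if it contains or straddles a replaced polymer. For
each replaced polymer there are at most $k(k+3)/2$ such pairs within $k$ places
of each other. Hence $U$ rises by at most $nE$, with $E=k(k+3)\varepsilon/2$.

The translations preserve $\lambda$. The map is also one-to-one, because the
new configuration has exactly one polymer in each $\mathcal B_j$. Integrating
over the other polymers and over the $\mathcal B_j$ we find
\begin{equation}
\Xi(L)\,G(S)\,e^{-n\beta E}\prod_{j=1}^n\lambda(\mathcal B_j)\le\Xi(L+4n\delta).
\label{eq:dilate}
\end{equation}

Let $f$ be an upper bound on $d\ln\Xi/dL$ at all lengths not smaller than $L$,
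so that $k_BTf$ bounds the mean force on the end of the tube.
Appendix~\ref{app:ball} shows that
$\lambda(\mathcal B_j)\ge\delta\,\theta\,e^{-\pi\Lambda^2/16\delta^2}$. Here
$\theta$ is the probability of the transverse condition in $\mathcal B_j$,
minimized over $y_j$ and the species. Equation~(\ref{eq:ruelle}) therefore
holds with
\begin{equation}
\xi=\frac1{\delta\,\theta}
\exp\left[\beta E+4f\delta+\frac{\pi\Lambda^2}{16\delta^2}\right].
\label{eq:xi}
\end{equation}
For $P=1$ the term in $\Lambda$ is absent. For $\delta\ge D^2/b$ one has
$\theta=1$ however stiff the wall is, which is the benefit of Boltzmann bias
candidates.

The activity enters Eq.~(\ref{eq:xi}) only through the force.
Appendix~\ref{app:force} proves that $f\le C\ln(zb)/b$ whenever
\begin{equation}
zb\ge3,\qquad L\ge C_1b\ln(zb),
\label{eq:range}
\end{equation}
for a suitable constant $C_1$. We take $\delta=b(\ln zb)^{-1/3}$, or
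$\delta=b/\ln zb$ in the classical case, and bound $\theta$ by
Eq.~(\ref{eq:theta}). This gives
\begin{equation}
\xi b\le\exp[C(\ln zb)^{2/3}]\quad\text{for all }P,\qquad
\xi b\le C(\ln zb)^3\quad\text{for }P=1.
\label{eq:xibound}
\end{equation}

Equations~(\ref{eq:cost0}), (\ref{eq:doeblin}) and (\ref{eq:xibound}) together
give our main result. {\it Under the conditions~(\ref{eq:range}), for every
$P$, every composition and every admissible initial state, the pool method with
$\zeta=3N_{\max}\xi$ comes within total variation distance $\epsilon$ of the
grand canonical distribution at an expected cost of at most}
\begin{equation}
P\,(L/b)^{k+2}\,\exp[C(\ln zb)^{2/3}]\,\lceil\log_2(1/\epsilon)\rceil .
\label{eq:main}
\end{equation}
{\it For classical molecules the exponential is replaced by
$C(\ln zb)^{3k+3}$.}

No decay of correlations has been used. This matters because the correlation
length in a narrow channel can grow exponentially with the
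pressure.\cite{varga}

The exponent $2/3$ in Eq.~(\ref{eq:xibound}) is sharp. Since $\pi\le G$, the
argument leading to Eq.~(\ref{eq:converse}) also gives $\xi\ge\rho e^{s-1}$.
For quantum hard rods in the degenerate limit $g\to0$ one has $s\sim e_0$ and
$\ln(zd)\sim\pi\Lambda^2d/6g^3$, so that $s$ is asymptotically proportional to
$(\ln zd)^{2/3}$.

\subsection{Comparison with single molecule insertions}

We now bound the cost of the established insertion methods from below, in the
same model. They may be combined with any moves at constant $N$.

Appendix~\ref{app:force} shows that for each $z$ there are a length $L$ between
$C_1b\ln zb$ and $C_2b\ln zb$ and an integer $n$ such that $\Pr(N\le n)=1/2$.
Consider a chain that preserves $\pi$ and is within distance $1/4$ of it after
$t$ steps from every initial state. Started in equilibrium, it ends with a
different value of $N$ with probability at least $1/4$. If $N$ changes with
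probability $\phi$ per step in equilibrium, it follows that $t\ge1/(4\phi)$.

For the Boltzmann bias method, Eq.~(\ref{eq:abb}) with $E_0=2kv_{\max}$ gives
$\phi\le C/zb$. Therefore
\begin{equation}
t\ge c\,zb .
\label{eq:lowbb}
\end{equation}

More generally, suppose that $N$ changes only through the insertion or deletion
of one molecule while the others are at rest. This covers cavity, energy and
configurational bias, with any number of trials per step. In equilibrium
insertions and deletions are equally frequent, so $\phi$ is at most twice the
probability that there is room for one more polymer. That probability is
bounded in Appendix~\ref{app:room}, with the result
\begin{equation}
t\ge c\,\frac{(zb)^{(2b-d)/12d}}{\ln zb} .
\label{eq:lowall}
\end{equation}

At the same lengths the cost~(\ref{eq:main}) is $P(zb)^{o(1)}$. At fixed $P$
the pool method is thus faster than the Boltzmann bias method by a factor
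$(zb)^{1-o(1)}$ as $z\to\infty$. It is faster than every method of this class
by a factor exponential in $\beta\mu$.

\subsection{Isotherms and selectivity}

By Eq.~(\ref{eq:joint}), the move consists of two conditional averages, through
$\Gamma$ and back. Hence $K$ is a positive self-adjoint operator on $L^2(\pi)$,
and by Eq.~(\ref{eq:doeblin}) its spectrum on functions of zero mean lies in
$[0,1/2]$. The equilibrium average of any observable $O$ over $t$ moves then
has variance at most $3\,{\rm Var}(O)/t$. This applies to the loading, and to
the numbers of the two isotopes that determine the finite pressure selectivity.

The recursion also gives the grand potential. Equations~(\ref{eq:mecke}) and
(\ref{eq:EW}) show that, for $\zeta\ge3N_{\max}\xi$,
\begin{equation}
E_\eta W(\eta)=\Xi,\qquad
E_\eta W(\eta)^2=\Xi\int d\omega\,\pi(\omega)E_\eta W(\omega\cup\eta)
\le e^{1/3}\,\Xi^2 .
\end{equation}
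A single pool therefore estimates $\Xi$ without bias and with relative variance
below $0.4$, with no integration along the isotherm.

\section{Adsorption in slit pores}

Detailed balance and the bound~(\ref{eq:A}) hold in a slit pore as well. The
selection, however, is then a two-dimensional lattice gas problem, for which we
have no efficient exact algorithm.

One can instead choose a narrow channel at random and update only the polymers
contained in it, treating the others as an external field. The recursion of
Sec.~\ref{sec:dp} applies, with a reference energy $U_0$ that obeys the
single-file rules. Its output is accepted with probability
$\min[1,e^{-\beta\Delta(U-U_0)}]$, and the move is skipped when the current
state has $U_0=\infty$. Since the pool move is reversible for $U_0$, this
Metropolis step makes it reversible for $U$. The same step restores soft cores
and long-range tails in nanotubes. We have not proved a rate of convergence for
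these variants.

\section{Conclusions}

We have shown that Boltzmann bias candidates remain useful at saturation if
they are selected collectively. In any pore the fraction that can be inserted
is set by the entropy deficit $s$, and the pool density needed for this is
within a constant factor of the minimum~(\ref{eq:converse}). In single-file
tubes the method equilibrates at a cost that is subexponential in the chemical
potential for quantum molecules, and polynomial in it for classical ones.
Insertion among molecules at rest has an exponential cost in both cases.

The convergence result assumes a smooth tube, a hard core and a finite range.
Its constants have not been optimized, and its power of $L$ makes it
unattractive at low loading. The lower bounds do not cover fractional molecule
or switching methods, over which our advantage is a proven rate. Because the
move is exact for every $\zeta$, pools much smaller than $3N_{\max}\xi$ can be
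used without bias. How the resulting computer times compare for hydrogen in
carbon nanotubes remains to be measured.

\appendix

\section{Weight of a localized ring polymer}
\label{app:ball}

Consider one Cartesian component of a free polymer, with Lebesgue measure for
its position. Its beads are points on a Brownian loop. The measure of polymers
with all beads in an interval of half-width $\delta$ is therefore at least that
of the loops that stay in the interval. The latter is $\Lambda$ times the
partition function of a particle in a box,
\begin{equation}
\Lambda\sum_{j\ge1}e^{-\pi\Lambda^2j^2/16\delta^2}\ \ge\
\max\left[\Lambda e^{-\pi\Lambda^2/16\delta^2},\,2\delta-\Lambda\right]
\ \ge\ \delta\,e^{-\pi\Lambda^2/16\delta^2}.
\label{eq:box}
\end{equation}
The two entries come from the first term and from comparison with an integral.
They give the last inequality for $\Lambda\ge\delta$ and for
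$\Lambda\le\delta$ respectively. For each species the axial and transverse
components are independent under $\lambda$, which proves the bound on
$\lambda(\mathcal B_j)$.

If $\delta'\ge D$, then $\theta=1$. Otherwise the part of the cross section
within $\delta'$ of $y_j$ contains a disc of radius $\delta'/2$, and hence a
square of half-side $\delta'/3$. We apply Eq.~(\ref{eq:box}) to its two sides.
The normalization is at most $e^{-\beta\min u_{\rm SF}}\pi D^2/4$, so that
\begin{equation}
\theta\ge\frac{4\delta'^2}{9\pi D^2}
\exp\left[-\beta(\max u_{\rm SF}-\min u_{\rm SF})
-\frac{9\pi\Lambda^2}{8\delta'^2}\right].
\label{eq:theta}
\end{equation}
For $P=1$ both bounds hold with $\Lambda=0$.

\section{Force on the end of the tube}
\label{app:force}

Fix $N\ge1$ and an ordered list $Y$ of $N$ shapes. Let $\ell(Y)$ be the length
of the shortest tube that holds them in this order, and let $\Phi=L-\ell(Y)$ be
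the free length. Since $2b>d$, only adjacent polymers can touch.

The positions are specified by slacks $\sigma_0,\ldots,\sigma_N\ge0$ with sum
$\Phi$. For $0<i<N$, $\sigma_i$ is the axial distance by which polymer $i+1$ is
displaced from contact with polymer $i$. The slacks $\sigma_0$ and $\sigma_N$
are the clearances at the two ends. Then
\begin{equation}
\Xi=1+\sum_{N\ge1}z^N\int\nu^{\otimes N}(dY)\,I_N(\Phi),\qquad
I_N(\Phi)=\int_{\sigma_0+\dots+\sigma_{N-1}\le\Phi}e^{-\beta U}d^N\sigma ,
\end{equation}
where the dependence of $I_N$ on $Y$ is understood. The function $I_N$ is
nondecreasing.

At most $k(k+1)/2$ interacting pairs span a given gap. Hence
$|\partial\beta U/\partial\sigma_i|\le\kappa$, where $\kappa$ is
$\beta k(k+1)/2$ times the Lipschitz constant of $v$. Rescaling the slacks by
$\Phi$ gives, almost everywhere,
\begin{equation}
\left|\frac{d\ln I_N}{d\Phi}-\frac N\Phi\right|\le\kappa,\qquad
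\frac{d\ln\Xi}{dL}\le\kappa+\left\langle\frac N\Phi\right\rangle .
\label{eq:scale}
\end{equation}
We set $z'=ze^{\beta k\varepsilon}$, $B=z'be^{\kappa b}$ and
$n_0=4+\lceil\ln B\rceil$, and treat $N>n_0$ and $N\le n_0$ separately.

Suppose that $N>n_0$ and $N/\Phi>h$, where $h\ge2\kappa+2/b$. Remove the last
polymer. Its interaction energy is at least $-k\varepsilon$, so
\begin{equation}
I_N(\Phi)\le e^{\beta k\varepsilon}\int_0^\Phi I_{N-1}(\varphi)\,d\varphi
\le e^{\beta k\varepsilon}\,b\,I_{N-1}(\Phi).
\end{equation}
The last step holds because $d\ln I_{N-1}/d\varphi\ge h/2-\kappa\ge1/b$ on
$(0,\Phi]$. The remaining shapes have free length $\Phi^-\ge\Phi+b$. By
Eq.~(\ref{eq:scale}),
\begin{equation}
\frac{I_{N-1}(\Phi^-)}{I_{N-1}(\Phi)}\ge e^{-\kappa b}(1+bh/N)^{N/2}
\ge e^{-\kappa b}(1+bh/n_0)^{n_0/2}.
\end{equation}
Integrating over the shapes and summing over $N$ gives
\begin{equation}
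\Pr(N>n_0,\ N/\Phi>h)\le B\,(bh/n_0)^{-n_0/2}.
\end{equation}
The integral of the right side over $h\ge e^2n_0/b$ is at most $4e^2/b$. The
states with $N>n_0$ therefore contribute at most
$2\kappa+(2+e^2n_0+4e^2)/b$ to $\langle N/\Phi\rangle$.

For small $N$ we use $z^NI_N\le(z'\Phi)^N/N!$ and $\Phi\le L$. For any integer
$n\ge1$, both $\Pr(N\le n)$ and $L$ times the contribution of $N\le n$ to
$\langle N/\Phi\rangle$ are at most $e(z'L)^n/\Xi$.

To bound $\Xi$ from below, place cells of length $b$ at distances $r_c$ from
each other, and allow each to be empty or to hold one polymer.
Equation~(\ref{eq:box}) gives
\begin{equation}
\Xi\ge(1+czb)^{\lfloor L/(r_c+b)\rfloor}\ge(zb)^{c'L/b}
\end{equation}
for $zb\ge3$ and $L\ge r_c+b$. Taking logarithms, one sees that for each
constant $C'$ there is a constant $C''$ such that
\begin{equation}
\frac{e(z'L)^n}{\Xi}\le\frac1{zb}\qquad
\text{if } n\le C'\ln zb\ \text{ and }\ L\ge C''b\ln zb .
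\label{eq:smalln}
\end{equation}
The choice $n=n_0$ fixes $C_1$ and completes the proof that
$f\le C\ln(zb)/b$.

Finally, let $n$ be the value of $N_{\max}$ at the length $C_1b\ln zb$. At that
length $\Pr(N\le n)=1$. By Eq.~(\ref{eq:smalln}), the same probability is at
most $1/3$ at a length $C_2b\ln zb$. It is continuous in $L$, and so equals
$1/2$ in between.

\section{Probability of a vacancy}
\label{app:room}

We assume Eq.~(\ref{eq:range}) and first show that $N/\Phi$ is rarely small.
Suppose that $N\ge1$, $\Phi\ge6d$ and $N/\Phi\le h$. Append to the file a shape
of axial extent at most $d$. Such shapes have $\nu$-probability at least $c$,
uniformly in $P$, and leave a free length $\Phi^+\ge\Phi-2d$. Restricting the
new slack to $[0,d]$ and using Eq.~(\ref{eq:scale}) we find
\begin{equation}
I_{N+1}(\Phi^+)\ge e^{-\beta kv_{\max}}\,d\,I_N(\Phi-3d)
\ge e^{-\beta kv_{\max}-3\kappa d}\,d\,e^{-6dh}\,I_N(\Phi).
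\end{equation}
The enlarged states have total probability at most one. The original ones
therefore have probability at most $Ce^{6dh}/zb$.

We choose $h=\ln(zb)/12d$. If $\Phi<6d$ and $N>n_0$, then $N/\Phi>h$
automatically. Moreover $\Pr(N\le n_0)\le1/zb$ by Eq.~(\ref{eq:smalln}). Thus
$N/\Phi>h$ except with probability $C(zb)^{-1/2}$.

If a polymer fits between two neighbors, their axial distance is at least $2b$
in every slice, and their slack is at least $\sigma=2b-d$. If it fits at an
end, the slack there is at least $b\ge\sigma$. Subtracting $\sigma$ from the
slack in question and using Eq.~(\ref{eq:scale}) gives
\begin{equation}
\Pr(\sigma_i\ge\sigma\mid N,Y)\le
e^{\kappa\sigma}\,\frac{I_N(\Phi-\sigma)}{I_N(\Phi)}
\le e^{2\kappa\sigma}e^{-\sigma N/\Phi}.
\end{equation}
There are at most $N_{\max}+1$ slacks. The probability that there is room for
one more polymer is therefore at most $C(L/b)(zb)^{-(2b-d)/12d}$, which proves
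Eq.~(\ref{eq:lowall}).

\end{document}
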